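\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{clms}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}

\title{Ergodicity of pinched frame flows by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ceki\'c, Lefeuvre, Moroianu and
Semmelmann on the ergodicity of the frame flow of pinched negatively curved
manifolds, with a better constant in every dimension it covers. Their
estimates of the Pestov identity are replaced by one pointwise inequality,
obtained by maximizing an invariant tensor over complex null vectors. The
classification of $G$-structures on spheres is not needed.
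\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth closed connected oriented Riemannian manifold of dimension
$n\ge3$. We assume that $M$ is \emph{$\delta$-pinched}: after rescaling, its
sectional curvatures lie in $[-1,-\delta]$, where $0<\delta\le1$. The oriented
orthonormal frames form a principal $\SO(n-1)$-bundle $FM\to SM$ over the unit
tangent bundle. The \emph{frame flow} parallel transports a frame along the
geodesic defined by its first vector. It preserves the product of the Liouville
and Haar measures.

\subsection*{Known results}
The frame flow is ergodic if $n$ is odd and $n\ne7$ (Brin--Gromov \cite{BG}).
In the other dimensions, Brin--Karcher \cite{BK} and Burns--Pollicott
\cite{BP} proved ergodicity for $\delta$ close to $1$. Our subject is the
following result of Ceki\'c, Lefeuvre, Moroianu and Semmelmann. Put
\[
s=\tfrac23\sqrt{3(n^2-1)},\qquad r=\tfrac83\sqrt{(n-1)(n+2)},\qquad
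c=\tfrac{2(n+2)(n+4)}{3(n+1)(n+6)}.
\]

\begin{clms}[{\cite[Theorem 1.2]{CLMS}}]
If $n$ is even or $n=7$, the frame flow is ergodic for $\delta>\delta(n)$. For
$n=4,6,7,8,134$ the values of $\delta(n)$ are $0.2928...$, $0.2823...$,
$0.4962...$, $0.6212...$, $0.5788...$. For the other $n\equiv2$ and
$n\equiv0\pmod4$ they are, respectively,
\begin{equation}\label{eq:old}
\frac{s+\frac12}{3n+s+\frac52}\qquad\text{and}\qquad
\frac{(n+5+r)+c\,(n+3+2s)}{(3n+3+r)+c\,(5n+3+2s)}.
\end{equation}
\end{clms}

The strongest known result is in the 2026 preprint of H.~Zhang and S.~Zhang
\cite{ZZ}, who prove Brin's conjecture that $\delta>1/4$ always suffices. Their
proof starts from the reduction theorem \cite[Theorem 3.8]{CLMS}. It adds finer
Pestov estimates, an algebraic study of polynomial projectors, and spinorial
Weitzenb\"ock estimates. Shorter arguments are known for hyperbolic metrics
\cite{CLMS2} and for pinching constants that tend to $1$ with the dimension
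\cite{Bea}, but they do not give Theorem~A.

\subsection*{What is new}
We give a new and much shorter proof of Theorem~A, in the following stronger
form.

\begin{theorem}\label{thm:main}
The frame flow is ergodic in each of the following cases:
\begin{enumerate}
\item[(a)] $n=4$ or $n\equiv2\pmod4$, and $\delta>1/4$;
\item[(b)] $n=7$, or $n\ge12$ and $n\equiv0\pmod4$, and $\delta>2/5$;
\item[(c)] $n=8$ and $\delta>4/7=0.5714...$.
\end{enumerate}
\end{theorem}

This implies Theorem~A. The implication is clear for the five listed
dimensions. For $n\ge10$ we have $r,s\ge n+1$. Hence the first fraction in
\eqref{eq:old} exceeds $1/4$. The second exceeds $2/5$, because
$\frac{n+5+r}{3n+3+r}$ and $\frac{n+3+2s}{5n+3+2s}$ both do.

The contribution is the proof, not the constants. Part (a) recovers the sharp
result of \cite{ZZ} in those dimensions; parts (b) and (c) do not reach $1/4$.
There are three ingredients.
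\begin{itemize}
\item A dimension-free bound on the degree of an invariant tensor
(Proposition~\ref{prop:degree}) replaces all the integral estimates of
\cite{CLMS}. It applies to tensors of every order, and so shows without any
topology that Brin's group is transitive on the sphere when $\delta>2/5$.
\item A second maximum principle (Proposition~\ref{prop:alt}) replaces the
structure theory of nearly K\"ahler, nearly parallel $\mathrm G_2$ and
$\mathrm{Spin}(7)$ manifolds.
\item A Gauss map argument (Proposition~\ref{prop:top}), needed only for (a),
replaces the classification results of \cite{Leo,CC}, the tables of
representations, and the separate treatment of $n=6$ and $n=134$.
\end{itemize}

\subsection*{Results used}
Apart from textbook material, including the fact that the geodesic flow is
Anosov and ergodic, we use the five results below. We use no result of
\cite{CLMS} or \cite{ZZ}. The proofs in those papers also rely on
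(F1)--(F4). Throughout,
\[
\beta:=\tfrac23(1-\delta).
\]
\begin{enumerate}
\item[(F1)] \emph{Liv\v sic regularity} \cite[\S2.2]{Lef}. Let a smooth
volume-preserving Anosov flow on a closed manifold be lifted to a smooth flow
of linear isometries of a Hermitian vector bundle. Then every invariant $L^2$
section is smooth.
\item[(F2)] \emph{Finite degree} \cite[Theorem 4.1]{GPSU}. Let $E$ be a
Hermitian bundle with unitary connection over a closed negatively curved
manifold $M$. A smooth section of the pullback of $E$ to $SM$ that is parallel
along the geodesic flow is a finite sum of fibrewise spherical harmonics. (The
proof of this uses the Pestov identity. We need only the qualitative statement,
which involves no pinching.)
\item[(F3)] \emph{Berger's inequality} \cite{Ber,Kar}. For orthonormal
$a,b,c,d$ one has $|\langle R(a,b)c,d\rangle|\le\beta$.
\item[(F4)] If $m\equiv1\pmod4$, then $S^m$ does not have two pointwise
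independent vector fields (Eckmann, Whitehead; see \cite[\S27]{Ste}).
\item[(F5)] Let $m$ be odd or $m=6$. A closed connected proper subgroup of
$\SO(m)$ that is transitive on $S^{m-1}$ is conjugate in $\mathrm O(m)$ to
$\mathrm G_2$ ($m=7$), or to $\mathrm U(3)$ or $\mathrm{SU}(3)$ ($m=6$)
(Montgomery--Samelson, Borel; see \cite[7.13]{Bes}).
\end{enumerate}

\subsection*{Credit for ideas}
The subgroup $H$ below is Brin's \cite{Bri}, and the appeal to groups
transitive on spheres goes back to \cite{BG}. The plan of bounding the degree
of an invariant tensor and then excluding low degrees is that of \cite{CLMS}.
Differentiating along $a\pm ib$ imitates the operators $\eta_\pm$ of
Guillemin--Kazhdan \cite{GK} on surfaces. The maximum principle has been
applied to the comass of a form by Ni \cite{Ni}, in K\"ahler geometry.

\section{Invariant tensors}

\begin{lemma}[Brin]\label{lem:H}
Suppose that the frame flow is not ergodic. After replacing $M$ by a finite
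cover, there are a closed connected proper subgroup $H\subset\SO(n-1)$ and a
smooth flow-invariant principal $H$-subbundle $Q$ of $FM\to SM$.
\end{lemma}

\begin{proof}
The group $G=\SO(n-1)$ acts on the flow-invariant functions in $L^2(FM)$. It
fixes only the constants, since the geodesic flow is ergodic. By the
Peter--Weyl theorem there is thus a nonzero flow-invariant $G$-equivariant
$L^2$ map $u$ from $FM$ to a nontrivial irreducible representation of $G$. It
is smooth by (F1). As the geodesic flow has a dense orbit, $u$ takes values in
a single orbit $G\xi$, with $\xi\ne0$. Then $Q=u^{-1}(\xi)$ is a smooth
invariant principal subbundle, whose group is the stabilizer $H\ne G$ of $\xi$.

Let $H^0$ be the identity component of $H$. Since $\pi_1(SM)=\pi_1(M)$, the
finite covering $Q/H^0\to SM$ becomes trivial after passing to a finite cover
of $M$. Now replace $H$ by $H^0$ and $Q$ by a connected component of its
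pullback.
\end{proof}

Let $p\ge1$. An \emph{invariant $p$-tensor} $f$ assigns smoothly to each
$v\in S_xM$ a real $p$-linear form $f(v;\cdot,\dots,\cdot)$ on $T_xM$, which
vanishes when one of its arguments is $v$, in such a way that $f(\dot\gamma)$
is parallel along every unit speed geodesic $\gamma$. We consider only
symmetric and alternating forms. Every $H$-invariant form on $\R^{n-1}$ gives
an invariant tensor: transfer it to $v^\perp$ by any frame in $Q_v$.

The even and odd parts $\frac12(f(v)\pm f(-v))$ of an invariant tensor are
invariant tensors. Suppose that $f\ne0$ is even or odd. By (F2),
$f=f_k+f_{k-2}+\cdots$, where $f_l$ is a homogeneous harmonic polynomial of
degree $l$ in $v$, smooth in $x$, and $f_k\not\equiv0$. We call $k$ the
\emph{degree} of $f$. Extend $f$ to $TM$ as the homogeneous polynomial
$f_k+\langle v,v\rangle f_{k-2}+\cdots$. In this way $f$ becomes a covariant
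$(k+p)$-tensor on $M$, symmetric in its first $k$ arguments, and $f(v;\dots)$
means that these $k$ arguments all equal $v$.

Extend all tensors, including the metric, complex multilinearly. The identities
\begin{equation}\label{eq:basic}
f(v;\dots,v,\dots)=0,\qquad(\nabla_vf)(v;\dots)=0
\end{equation}
are homogeneous polynomial identities in $v$, so they hold for all complex $v$.
Covariant differentiation of the second gives
\begin{equation}\label{eq:second}
(\nabla^2_{y,v}f)(v;\dots)=0\qquad\text{for all complex }y,v.
\end{equation}
Our curvature convention is $R(a,b)=\nabla^2_{a,b}-\nabla^2_{b,a}$. Thus
$\langle R(a,b)b,a\rangle$ is the sectional curvature of an orthonormal pair,
and a covariant tensor $S$ satisfies the Ricci identity
\begin{equation}\label{eq:ricci}
(\nabla^2_{a,b}S-\nabla^2_{b,a}S)(y_1,y_2,\dots)
=-\sum_lS(y_1,\dots,R(a,b)y_l,\dots).
\end{equation}

\section{The degree inequality}

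Let $f\ne0$ be an even or odd invariant $p$-tensor of degree $k$. Every nonzero
complex vector $z$ with $\langle z,z\rangle=0$ is a positive multiple of a
vector $a+ib$ with $a,b$ real and orthonormal. For $z=a+ib$ we have
\[
T_xM\otimes\C=\C z\oplus\C\bar z\oplus W,\qquad W=\{a,b\}^\perp\otimes\C .
\]
A nonzero harmonic polynomial is not divisible by the irreducible polynomial
$\langle v,v\rangle$, so it cannot vanish on all null vectors. Hence
$f(z;\dots)=f_k(z;\dots)$ is nonzero for some $x$ and $z$. By \eqref{eq:basic},
this form vanishes when an argument equals $z$. So there is a \emph{least}
$j\in\{0,\dots,p\}$ for which the function
\[
F=f_x(z;\underbrace{\bar z,\dots,\bar z}_{j},w_1,\dots,w_{p-j})
\]
is not identically zero. Its domain is the compact set of all
$(x,a,b,w_1,\dots,w_{p-j})$ with $x\in M$, with $a,b\in T_xM$ orthonormal, and
with $w_l\in W$ of Hermitian norm $1$.

\begin{proposition}\label{prop:degree}
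With this notation, $(k-j)\,\delta\le(p-j)\,\beta$.
\end{proposition}

\begin{proof}
We may assume $k\ge j$. Fix a point where $|F|$ is maximal, and multiply $f$ by
a complex constant so that $F=1$ there. For a covariant $(k+p)$-tensor $S$ at
$x$, let $\ev S$ be its value on the maximizing arguments
\[
(z,\dots,z;\bar z,\dots,\bar z,w_1,\dots,w_{p-j}).
\]
For an endomorphism $A$ of $T_xM\otimes\C$, let $L(A)$ be the sum of the $k+p$
terms obtained from $\ev f$ by applying $A$ to one argument. The map $L$ is
complex linear.

\emph{Step 1: moving the point.} Parallel transport all the arguments along the
geodesics tangent to $a$ and to $b$. Since $\re F$ is maximal,
$\re\ev(\nabla^2_{a,a}f+\nabla^2_{b,b}f)\le0$. We have
\[
\nabla^2_{\bar z,z}
=\nabla^2_{a,a}+\nabla^2_{b,b}+i(\nabla^2_{a,b}-\nabla^2_{b,a}),
\]
and $\ev\nabla^2_{\bar z,z}f=0$ by \eqref{eq:second}. So \eqref{eq:ricci} gives
\begin{equation}\label{eq:max}
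\re\big(iL(R(a,b))\big)=\re\ev(\nabla^2_{a,a}f+\nabla^2_{b,b}f)\le0 .
\end{equation}

\emph{Step 2: rotating the arguments.} If $A$ is real and skew-symmetric, then
$e^{tA}$ preserves the set of admissible arguments at $x$. By maximality,
$L(A)$ is purely imaginary. Write
$(u\wedge y)\xi=\langle u,\xi\rangle y-\langle y,\xi\rangle u$, and let $y$ be
real and orthogonal to $a,b$. The endomorphism $z\wedge y$ sends $z$ to $0$,
sends $\bar z$ into $W$, and sends $W$ into $\C z$. So every term of
$L(z\wedge y)$ vanishes, by the minimality of $j$ and \eqref{eq:basic}. Thus
$L(a\wedge y)+iL(b\wedge y)=0$. The first summand is imaginary and the second
is real, so
\begin{equation}\label{eq:off}
L(a\wedge y)=L(b\wedge y)=0 .
\end{equation}

\emph{Step 3: the curvature term.} Decompose $R(a,b)$ into blocks for
$\operatorname{span}(a,b)\oplus\{a,b\}^\perp$:
\[
R(a,b)=A_0+A_1+a\wedge y+b\wedge y',\qquad y,y'\perp a,b .
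\]
The block $A_0$ acts on $\operatorname{span}(a,b)$ by $A_0a=-\kappa b$ and
$A_0b=\kappa a$, where $\kappa\le-\delta$ is the sectional curvature. Hence
$A_0z=i\kappa z$ and $A_0\bar z=-i\kappa\bar z$, so $L(A_0)=i\kappa(k-j)$. The
block $A_1$ acts on $W$, with operator norm at most $\beta$ by (F3). Since
$|F|\le1$, we get $|L(A_1)|\le(p-j)\beta$. Now \eqref{eq:max} and
\eqref{eq:off} give
\[
0\ge-\kappa(k-j)-(p-j)\beta\ge(k-j)\delta-(p-j)\beta.\qedhere
\]
\end{proof}

\section{Symmetric and alternating tensors}

\begin{proposition}\label{prop:sym}
If $\delta>2/5$, the group $H$ of Lemma~\ref{lem:H} is transitive on $S^{n-2}$.
\end{proposition}

\begin{proof}
Let $f$ be a symmetric invariant $p$-tensor, and write $f(v;w)=f(v;w,\dots,w)$.
We show that, for orthonormal $a,b\in T_xM$, the number $f(a;b)$ depends only
on $x$. It follows that every $H$-invariant homogeneous polynomial is constant
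on $S^{n-2}$. This proves the proposition, since invariant polynomials separate
the orbits of a compact group.

We may assume that $f$ is nonzero and even or odd, of degree $k$. For
$v=sa+tb$, the vectors $sa$ and $-tb$ agree modulo $v$, so \eqref{eq:basic}
gives
\[
s^pf(v;a)=(-t)^pf(v;b).
\]
Thus $s^p$ divides $f(sa+tb;b)$, a homogeneous polynomial of degree $k$ in
$(s,t)$. As $f(a;b)\ne0$ for some orthonormal pair, we get $k\ge p$.

The hypothesis means that $\beta<\delta$. Since $k\ge p\ge j$,
Proposition~\ref{prop:degree} forces $k=p=j$. From $k=p$ we get
$f(sa+tb;b)=s^pf(a;b)$, and in particular $f(a+ib;b)=f(a;b)$. From $j=p$ we see
that, for null $z\ne0$, the form $f(z;\dots)$ vanishes as soon as one argument
lies in $\C z\oplus W=z^\perp$. Therefore
\[
f_x(z;w)=c_x(z)\langle z,w\rangle^p ,
\]
where $c_x$ is holomorphic and homogeneous of degree $k-p=0$. It is a
holomorphic function on the compact connected projective quadric
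$\langle z,z\rangle=0$, so it is a constant $c_x$. Hence
$f(a;b)=f(a+ib;b)=i^pc_x$.
\end{proof}

\begin{proposition}\label{prop:alt}
Let $1\le p\le n-2$. If $p\beta<2\delta$ and $(p-1)\beta<\delta$, then every
alternating invariant $p$-tensor vanishes. For $p=1,2,3$ these conditions mean
$\delta>\frac14$, $\delta>\frac25$ and $\delta>\frac47$, respectively.
\end{proposition}

\begin{proof}
Suppose that $f\ne0$ is such a tensor. We may take it even or odd, of degree
$k$. Since $f$ is alternating, $j$ is $0$ or $1$. In either case
Proposition~\ref{prop:degree} and the hypotheses give $k<2$. The first identity
in \eqref{eq:basic} excludes $k=0$. So $k=1$, and \eqref{eq:basic} says that
$f$ is a differential form $\phi$ on $M$, of degree $q=p+1$, such that
$\nabla\phi$ is alternating in all its arguments.

Choose $x$ and orthonormal $e_1,\dots,e_q\in T_xM$ that maximize
$\phi(e_1,\dots,e_q)$, and scale $\phi$ so that the maximum is $1$. For a
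$q$-form $\psi$ at $x$, let $\psi_r(y)$ denote $\psi(e_1,\dots,e_q)$ with $e_r$
replaced by $y$. Let $\psi_{rs}(y,y')$ denote the same with, in addition, $e_s$
replaced by $y'$. Rotating $e_r$ towards a vector $y\perp e_1,\dots,e_q$ shows
that $\phi_r(y)=0$ for such $y$. Hence
\begin{equation}\label{eq:first}
\phi_r(y)=\langle y,e_r\rangle\qquad\text{for all }y\in T_xM.
\end{equation}

As $q<n$, there is a unit vector $u\perp e_1,\dots,e_q$. Since $\nabla^2\phi$
is alternating in its last $q+1$ arguments,
\[
(\nabla^2_{e_r,u}\phi)_r(u)=0,\qquad
(\nabla^2_{u,e_r}\phi)_r(u)=-(\nabla^2_{u,u}\phi)(e_1,\dots,e_q)\ge0 .
\]
The inequality follows from maximality along the geodesic tangent to $u$.
Subtracting, and using \eqref{eq:ricci} and \eqref{eq:first}, we obtain
\[
\delta\le\langle R(u,e_r)u,e_r\rangle
\le-\sum_{s\ne r}\phi_{rs}\big(u,R(u,e_r)e_s\big).
\]
Sum over $r$. Using $\phi_{sr}=-\phi_{rs}$ and the first Bianchi identity, we
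get
\[
q\delta\le\sum_{r<s}\phi_{rs}\big(u,R(u,e_s)e_r-R(u,e_r)e_s\big)
=\sum_{r<s}\phi_{rs}\big(u,R(e_r,e_s)u\big).
\]
The linear form $\phi_{rs}(u,\cdot)$ has norm at most $1$ by maximality. It
vanishes on $u$ and, by \eqref{eq:first}, on $e_r$ and $e_s$. So each term of
the last sum is at most $\beta$, by (F3). Thus $q\delta\le\binom q2\beta$, that
is, $2\delta\le p\beta$. This contradicts the hypothesis.
\end{proof}

\section{Structure groups of $S^{4l+1}$}

The next statement is known. For $m\ne133$ it is derived in \cite{BHJM,CLMS}
from classification results, and the case $m=133$ was settled in \cite{Mar,ZZ}.
We give a direct proof. The idea of contradicting the bound on the number of
vector fields is taken from \cite{Leo,CC}.

\begin{proposition}\label{prop:top}
Let $m\equiv1\pmod4$ and $m\ge5$. If the structure group of $TS^m$ reduces to a
closed connected subgroup $H\subset\SO(m)$, then $H$ is transitive on $S^{m-1}$
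or fixes a nonzero vector.
\end{proposition}

\begin{proof}
Suppose that neither holds. Let $V=\SO(m)/\SO(m-2)$ be the manifold of
orthonormal pairs in $\R^m$, that is, the unit tangent bundle of $S^{m-1}$. We
shall find $(a,b)\in V$ for which the map
\[
\omega:H\to V,\qquad h\mapsto(ha,hb),
\]
is null-homotopic. By homotopy lifting, the clutching map
$S^{m-1}\to H\subset\SO(m)$ of $TS^m$ can then be deformed into $\SO(m-2)$.
This gives two independent vector fields on $S^m$, contradicting (F4).

Let $T$ be a maximal torus of $H$. Recall that if a closed subgroup $K$
contains $T$, then $\mathfrak h/\mathfrak k$ is a sum of root planes. It
therefore has even dimension and no nonzero $T$-fixed vector.

As $m$ is odd, $T$ fixes a unit vector $a$. Let $K$ be the identity component
of its stabilizer in $H$, and immerse $B=H/K$ in $S^{m-1}$ by $hK\mapsto ha$.
By assumption $0<\dim B<m-1$, and by parity the codimension is at least $2$.
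The unit normal bundle $N$ of this immersion is thus a closed connected
orientable manifold of dimension $m-2$. The group $H$ acts on $N$, and the
natural map $N\to V$ is equivariant. If $b$ is a unit normal at $a$, then
$\omega$ factors through the orbit of $(K,b)$ in $N$.

Apply stereographic projection from a point outside $Ha$. It immerses $B$ in
$\R^{m-1}$, preserves normal directions, and identifies the part of $V$ over
the complement of that point with $\R^{m-1}\times S^{m-2}$. So $N\to V$ is
homotopic to the composite
\[
N\xrightarrow{\ \nu\ }S^{m-2}\hookrightarrow V
\]
of the Gauss map $\nu$ with the inclusion of a fibre. There are two cases.

\emph{Case 1: $T$ fixes a unit vector $b\perp a$.} The projection of $b$ to the
tangent space $\mathfrak ha\cong\mathfrak h/\mathfrak k$ is $T$-fixed, hence
zero, so $b$ is normal. The stabilizer of $(K,b)\in N$ contains $T$. Its orbit
therefore has even dimension, which is less than the odd number $m-2$. By
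Sard's theorem, $\nu$ is not surjective on this orbit. So $\omega$ is
null-homotopic.

\emph{Case 2: the fixed space of $T$ is $\R a$.} The normalizer of $T$ in $H$
then preserves $\{\pm a\}$, so it normalizes $K$. Hence the Weyl group $W_K$ is
normal in $W_H$. As $\dim B>0$, some root of $H$ is not a root of $K$. Its
reflection does not lie in $W_K$, because the only reflections in a Weyl group
are those in its roots. So the group $W_H/W_K$ has an element of order $2$. By
the Hopf--Samelson formula \cite{HS}, the Euler characteristic
$\chi(B)=|W_H|/|W_K|$ is even.

The preimages under $\nu$ of a regular value correspond to the critical points
of a Morse height function on $B$. Their number has the parity of $\chi(B)$, so
$\nu$ has even degree. By Hopf's degree theorem, $\nu$ factors up to homotopy
through a map $S^{m-2}\to S^{m-2}$ of degree $2$. But
$\pi_{m-2}(V)=\mathbb Z/2$ for odd $m$ \cite[\S25]{Ste}. Hence $N\to V$ is
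null-homotopic, and so is $\omega$ for any unit normal $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that the frame flow is not ergodic, and take $H$ and $Q$ from
Lemma~\ref{lem:H}. Passing to a finite cover does not change $\delta$.

In case (a), $H$ fixes a nonzero vector. For $n=4$ this holds because a closed
connected proper subgroup of $\SO(3)$ is trivial or a circle. For
$n\equiv2\pmod4$, the restriction of $Q$ to one sphere $S_xM$ reduces the
structure group of $TS^{n-1}$ to $H$. By (F5), $H$ is not transitive on
$S^{n-2}$, so Proposition~\ref{prop:top} gives the fixed vector. We obtain a
nonzero invariant $1$-tensor, contradicting Proposition~\ref{prop:alt} with
$p=1$.

In cases (b) and (c), $H$ is transitive on $S^{n-2}$ by
Proposition~\ref{prop:sym}. By (F5), this leaves two possibilities. Either
$n=7$ and $H$ is $\mathrm U(3)$ or $\mathrm{SU}(3)$, which fix a nonzero
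$2$-form, or $n=8$ and $H=\mathrm G_2$, which fixes a nonzero $3$-form. These
contradict Proposition~\ref{prop:alt} with $p=2$ and $p=3$, respectively. \qed

\end{document}
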